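\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\sinr}{\mathrm{SINR}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\Nr}{{n_{\mathrm{\scriptscriptstyle R}}}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Pout}{\mathrm{P}_{\mathrm{out}}}
\newcommand{\pzf}{\textrm{pzf-}k}
\newcommand{\mmse}{\textrm{mmse}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Linear Density Scaling with Receive Antennas:\\
A Short Proof by Zero Forcing on Columns and Rows}
\author{Claude}
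\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jindal, Andrews and Weber showed that the density of single-antenna transmitters that a
Poisson ad hoc network can support grows linearly with the number of receive antennas. We give
a short, self-contained proof of this theorem, with explicit upper and lower bounds that are
slightly stronger than the original ones. Both bounds come from one elementary quantity, the
mean inverse squared distance from a Gaussian vector to the span of several others. Applied to
the columns of the channel matrix, it shows that partial zero forcing achieves linear scaling.
Applied to the rows, it shows that no linear receiver does better. The earlier proofs of the
upper bound depend on the finite-dimensional theory of MMSE combining with unequal-power
interferers, and none of that theory is needed here. The argument also carries over to regular
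networks.
\end{abstract}

\section{Introduction}

A receiver with $\Nr$ antennas can spend its degrees of freedom on strengthening the desired
signal or on cancelling interferers. In an ad hoc network with path-loss exponent $\alpha$, the
first strategy lets the density of transmitters grow as $\Nr^{2/\alpha}$ \cite{HunAnd08}, and
the second as $\Nr^{1-2/\alpha}$ \cite{Huang}. Jindal, Andrews and Weber \cite{JAW} discovered
that the two gains multiply when the degrees of freedom are split between them. They proved
that the maximum density is $\Theta(\Nr)$, both for a partial zero forcing (PZF) receiver and
for the optimal linear receiver, the minimum mean-square error (MMSE) filter.

\subsection{Overview of Main Results}

The purpose of this paper is to prove that theorem from first principles, as briefly as we
can and without weakening it. Our Theorems \ref{thm:lower} and \ref{thm:upper} imply Theorems 1
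and 2 of \cite{JAW} for every number of antennas and every value of the system parameters.

The main simplification is in the upper bound. The MMSE receiver is hard to analyze because
the interferers arrive with unequal powers. We remove the inequality of powers \emph{before}
analyzing the receiver: we keep the $2\Nr$ nearest interferers, move them all out to the
distance of the farthest one, and delete the others. This can only help the receiver. Up to a
path-loss factor, the mean signal-to-interference-plus-noise ratio (SINR) is then the mean of
a sum of $\Nr$ inverse zero-forcing gains, one for each row of an $\Nr\times 2\Nr$ Gaussian
matrix. Each has mean $1/\Nr$, so the sum has mean one.

The lower bound uses the same zero-forcing computation on the columns of the channel matrix.
In both directions the network geometry then enters only through one moment of the distance to
one interferer, and a single use of Jensen's inequality bounds both moments.

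\subsection{Related Work}

The proof in \cite{JAW}, also presented in the monograph \cite{WebAnd}, obtains the upper
bound by importing an MMSE outage bound from the work of Gao, Smith and Clark \cite{GSC}. It
then truncates the remaining interference and applies Kershaw's inequality for the gamma
function. Its lower bound writes the mean interference as an infinite series of gamma ratios,
estimates each term by a second Kershaw-type inequality, and compares the series with an
integral. Our proof has no counterpart of the imported bound, the gamma series, or the two
Kershaw estimates.

A second route to the MMSE result is the exact outage formula of Ben Sik Ali, Cardinal and
Gagnon \cite{Ali}, extended to non-homogeneous networks in \cite{ZhuGov}. It is obtained by
averaging the distribution in \cite{GSC}, which is derived from a hypergeometric function of
matrix argument, and it does not cover PZF. A third route uses limit theorems for large random
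matrices \cite{GovBli07,Gov13}. It handles spatially correlated interferers, but its
conclusions are asymptotic.

We retain from \cite{JAW} the PZF receiver and the use of Markov's inequality on the SINR and
its reciprocal. Moving interferers to a common distance also occurs there, in a scalar
expression reached after the bound from \cite{GSC} has been applied. Our change is to make this
move on the covariance matrix itself, which renders that bound unnecessary. The other
ingredients are known as well. Conditioning on one interferer to compute the mean power of the
weaker ones is done in \cite{Huang}. The row computation is the classical evaluation of the
mean of an inverse Wishart matrix, through what \cite{TaoVu} calls the negative second moment
identity. Lemma \ref{lem:moment} is a gamma-ratio inequality of the kind in \cite{Wendel}. We
prove each of these where it is used.

\vspace{.1in}

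Section \ref{sec:model} fixes the model, and Section \ref{sec:main} contains the entire proof.
Section \ref{sec:ext} gives two supplements on which the proof does not depend: an extension to
other geometries, and a direct derivation of the formula of \cite{Ali}. Section \ref{sec:conc}
concludes.

\section{System Model and Metrics}
\label{sec:model}

The model is that of \cite{JAW}. A receiver with $\Nr$ antennas sits at the origin, at distance
$d$ from its transmitter. Single-antenna interferers $X_1,X_2,\ldots$, listed by increasing
distance, form a planar Poisson point process of density $\lambda$. The desired channel $\bh_0$
and the interfering channels $\bh_1,\bh_2,\ldots$ are independent standard complex Gaussian
vectors in $\mathbb{C}^{\Nr}$, independent of the locations. All nodes use the same power, the
path-loss exponent is $\alpha>2$, and $\snr$ denotes the per-antenna signal-to-noise ratio. We
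write
\begin{equation}
a=\frac{\alpha}{2}>1,\qquad \sigma=\frac{1}{\snr}\ge 0,\qquad L=\pi d^2\lambda,\qquad
T_i=\pi\lambda|X_i|^2 .
\end{equation}
Thus $T_1<T_2<\cdots$ are the arrival times of a unit-rate Poisson process, and interferer $i$
has power $(L/T_i)^a$ relative to the desired transmitter.

\subsection{Performance Metrics}

A receive filter $\bv\neq 0$ attains
\begin{equation}\label{eq:sinr}
\sinr=\frac{|\bv^\dagger\bh_0|^2}{\bv^\dagger\bSig\bv},\qquad
\bSig=\sigma\bI+\sum_{i\ge1}\Big(\frac{L}{T_i}\Big)^{a}\bh_i\bh_i^\dagger .
\end{equation}
Almost surely the sum converges, since $T_i/i\to1$ and $a>1$, and $\bSig$ is positive definite.
For a threshold $\beta>0$ and an outage constraint $0<\epsilon<1$, the outage probability and
the maximum density are
\begin{equation}
\Pout(\lambda)=\prob[\sinr\le\beta],\qquad
\lambda_\epsilon=\sup\{\lambda>0:\Pout(\lambda)\le\epsilon\},
\end{equation}
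with $\sup\emptyset=0$.

\subsection{Receive Filters}

\textbf{MMSE Receiver.} This filter maximizes (\ref{eq:sinr}). By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:mmse}
\sinr^{\mmse}=\max_{\bv\ne0}\frac{|\bv^\dagger\bh_0|^2}{\bv^\dagger\bSig\bv}
=\bh_0^\dagger\bSig^{-1}\bh_0 .
\end{equation}

\textbf{Partial Zero Forcing Receiver.} For an integer $0\le k<\Nr$, the PZF-$k$ filter $\bv$ is
the projection of $\bh_0$ onto the orthogonal complement of $\bh_1,\ldots,\bh_k$, scaled to
unit norm. Its gain $S=|\bv^\dagger\bh_0|^2$ is the squared distance from $\bh_0$ to the span of
$\bh_1,\ldots,\bh_k$, and
\begin{equation}\label{eq:pzf}
\frac{1}{\sinr^{\pzf}}=\frac1S\Big(\sigma+L^a\sum_{i>k}T_i^{-a}|\bv^\dagger\bh_i|^2\Big).
\end{equation}
By (\ref{eq:mmse}), $\lambda_\epsilon^{\pzf}\le\lambda_\epsilon^{\mmse}$ for every $k$.

\section{Main Results: A Short Proof of Linear Scaling}
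\label{sec:main}

We bound the mean of $1/\sinr^{\pzf}$ and then the mean of $\sinr^{\mmse}$. Each bound needs
one fact about fading and one about distances. For $r>0$, let $G_r$ be a random variable with
density $x^{r-1}e^{-x}/\Gamma(r)$ on $(0,\infty)$. Then $\E[G_r^s]=\Gamma(r+s)/\Gamma(r)$ for
$r+s>0$, and in particular $\E[1/G_r]=1/(r-1)$ for $r>1$. For an integer $r$, the variable $G_r$
is distributed as a sum of $r$ independent unit-mean exponentials, and hence as $T_r$.

\begin{lemma}\label{lem:dist}
Let $\bg,\bg_1,\ldots,\bg_k$ be independent standard complex Gaussian vectors in $\mathbb{C}^n$,
with $k<n$. The squared distance $D$ from $\bg$ to the span of $\bg_1,\ldots,\bg_k$ is
distributed as $G_{n-k}$. Hence $\E[1/D]=1/(n-k-1)$ if $k<n-1$.
\end{lemma}
\begin{IEEEproof}
Condition on the span, which almost surely has dimension $k$. The $n-k$ coordinates of $\bg$ in
an orthonormal basis of its orthogonal complement are independent standard complex Gaussians,
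and $D$ is the sum of their squared moduli.
\end{IEEEproof}

\begin{lemma}\label{lem:moment}
If $s\le0$ or $s\ge1$, and $m+s>1$, then $\E[T_m^s]\le(m+s-1)^s$.
\end{lemma}
\begin{IEEEproof}
The function $x\mapsto x^s$ is convex on $(0,\infty)$, so Jensen's inequality gives
\[
\frac{1}{\E[T_m^s]}=\frac{\Gamma(m)}{\Gamma(m+s)}=\E\big[(1/G_{m+s})^s\big]
\ge\big(\E[1/G_{m+s}]\big)^s=(m+s-1)^{-s}.
\]
\end{IEEEproof}

\subsection{Lower Bound: Zero Forcing on the Columns}

\begin{theorem}\label{thm:lower}
For $a<k<\Nr-1$, the PZF-$k$ receiver satisfies
\begin{equation}\label{eq:lower-out}
\Pout^{\pzf}(\lambda)\le\frac{\beta}{\Nr-k-1}
\left(\sigma+\frac{L^a(k-a)^{1-a}}{a-1}\right).
\end{equation}
Consequently, for $a<k<\Nr-1-\beta\sigma/\epsilon$,
\begin{equation}\label{eq:lower-den}
\lambda_\epsilon^{\pzf}\ge\frac{1}{\pi d^2}\left(\frac{\epsilon(a-1)}{\beta}\right)^{1/a}
\left(\Nr-k-1-\frac{\beta\sigma}{\epsilon}\right)^{1/a}(k-a)^{1-1/a}.
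\end{equation}
\end{theorem}
\begin{IEEEproof}
In (\ref{eq:pzf}), $\bv$ and $S$ depend only on $\bh_0,\ldots,\bh_k$. Averaging over the other
channels replaces each $|\bv^\dagger\bh_i|^2$ by $1$, and Lemma \ref{lem:dist} then replaces
$1/S$ by $1/(\Nr-k-1)$. Given $T_k$, the later arrivals form a unit-rate Poisson process on
$(T_k,\infty)$, so by Lemma \ref{lem:moment} with $s=1-a$,
\[
\E\sum_{i>k}T_i^{-a}=\E\int_{T_k}^\infty t^{-a}\,dt=\frac{\E[T_k^{1-a}]}{a-1}
\le\frac{(k-a)^{1-a}}{a-1}.
\]
Markov's inequality, $\Pout\le\beta\,\E[1/\sinr]$, now gives (\ref{eq:lower-out}). The right
side of (\ref{eq:lower-den}) is the density at which that bound equals $\epsilon$.
\end{IEEEproof}
\vspace{2mm}

Theorem 1 of \cite{JAW} is the same statement with $k-\lceil a\rceil$ in place of $k-a$ and
with $k>\lceil a\rceil$. Since $k-a\ge k-\lceil a\rceil$, it follows from
Theorem \ref{thm:lower}.

\subsection{Upper Bound: Zero Forcing on the Rows}

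\begin{theorem}\label{thm:upper}
For every $\Nr\ge1$, the MMSE receiver satisfies
\begin{equation}\label{eq:upper}
\Pout^{\mmse}(\lambda)\ge1-\frac1\beta\left(\frac{2\Nr-1+a}{L}\right)^{a}
\qquad\textrm{and}\qquad
\lambda_\epsilon^{\mmse}\le\frac{2\Nr-1+a}{\pi d^2\,\beta^{1/a}(1-\epsilon)^{1/a}} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\mathbf{H}=[\bh_1\cdots\bh_{2\Nr}]$ and $\bW=\mathbf{H}\mathbf{H}^\dagger$, which is almost
surely invertible. Each of the first $2\Nr$ interferers has power at least $(L/T_{2\Nr})^a$, so
$\bv^\dagger\bSig\bv\ge(L/T_{2\Nr})^a\,\bv^\dagger\bW\bv$ for all $\bv$. By (\ref{eq:mmse}),
\begin{equation}\label{eq:push}
\sinr^{\mmse}\le(T_{2\Nr}/L)^a\;\bh_0^\dagger\bW^{-1}\bh_0 .
\end{equation}
Now $\bW$ is the Gram matrix of the $\Nr$ rows of $\mathbf{H}$, which are independent standard
Gaussian vectors in $\mathbb{C}^{2\Nr}$. Let $D_j$ be the squared distance from row $j$ to the
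span of the other $\Nr-1$ rows. A Gram determinant is a squared volume, so $\det\bW$ is $D_j$
times the $(j,j)$ minor of $\bW$, and Cramer's rule gives $(\bW^{-1})_{jj}=1/D_j$. By
Lemma \ref{lem:dist}, $\E[1/D_j]=1/\Nr$. Therefore
\begin{equation}\label{eq:one}
\E[\bh_0^\dagger\bW^{-1}\bh_0]=\E[\tr\bW^{-1}]=\sum_{j=1}^{\Nr}\E[1/D_j]=1 .
\end{equation}
The two factors in (\ref{eq:push}) are independent, so Markov's inequality and
Lemma \ref{lem:moment} with $s=a$ give
\[
1-\Pout^{\mmse}(\lambda)\le\frac{\E[T_{2\Nr}^a]}{\beta L^a}
\le\frac1\beta\left(\frac{2\Nr-1+a}{L}\right)^a .
\]
If $\Pout^{\mmse}(\lambda)\le\epsilon$, the right side is at least $1-\epsilon$, which is the
density bound.
\end{IEEEproof}
\vspace{2mm}

Theorem 2 of \cite{JAW} is the same statement with $2\Nr+1+a$ in place of $2\Nr-1+a$, so it
follows from Theorem \ref{thm:upper}. The reason for the bound is visible in (\ref{eq:one}):
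against $2\Nr$ interferers as strong as the desired signal, the best linear receiver obtains a
mean signal-to-interference ratio of exactly one.

\subsection{Linear Scaling}

Let $k/\Nr\to\theta\in(0,1)$ as $\Nr\to\infty$, and put
\begin{equation}
c(\theta)=\frac{(a-1)^{1/a}(1-\theta)^{1/a}\,\theta^{1-1/a}}{\pi d^2\beta^{1/a}},\qquad
C=\frac{2}{\pi d^2\beta^{1/a}(1-\epsilon)^{1/a}} .
\end{equation}
The condition for (\ref{eq:lower-den}) holds for all large $\Nr$. Dividing (\ref{eq:lower-den})
and the density bound in (\ref{eq:upper}) by $\Nr$ gives
\begin{equation}\label{eq:linear}
0<\epsilon^{1/a}c(\theta)\le\liminf_{\Nr\to\infty}\frac{\lambda_\epsilon^{\pzf}}{\Nr}
\le\limsup_{\Nr\to\infty}\frac{\lambda_\epsilon^{\mmse}}{\Nr}\le C .
\end{equation}
Since $\lambda_\epsilon^{\pzf}\le\lambda_\epsilon^{\mmse}$, both densities are $\Theta(\Nr)$.
This completes the proof of the main result of \cite{JAW}.

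\section{Extensions}
\label{sec:ext}

\subsection{Other Interferer Geometries}

On the basis of simulations on a square grid, it is conjectured in \cite{JAW} that linear
scaling does not depend on the Poisson assumption. The proof above treats fading and distances
separately, so it adapts easily. Suppose that the interferers form a fixed, possibly random,
pattern that is independent of the fading and is rescaled by $\lambda^{-1/2}$. The law of the
sequence $0<T_1\le T_2\le\cdots$ then depends on neither $\lambda$ nor $\Nr$.

\begin{theorem}\label{thm:geom}
Suppose that $T_i/i\to1$ almost surely and that $k/\Nr\to\theta\in(0,1)$. Then
\begin{equation}
\lim_{\Nr\to\infty}\frac{\lambda_\epsilon^{\pzf}}{\Nr}=c(\theta)
\qquad\textrm{and}\qquad
\limsup_{\Nr\to\infty}\frac{\lambda_\epsilon^{\mmse}}{\Nr}\le C .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:geom}.
\end{IEEEproof}
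\vspace{2mm}

The hypothesis says only that the pattern has a density, and it holds for the Poisson process
and for grids. For the MMSE receiver, sharper asymptotics under various correlated models are
given in \cite{Gov13}.

Theorem \ref{thm:geom} also settles a small point in the Poisson case. Lemma 3 of \cite{JAW}
states that $\lambda_\epsilon^{\pzf}/\Nr\ge\epsilon^{1/a}c(\theta)$ for all large $\Nr$. The
finite-$\Nr$ bounds, there and here, approach that constant from below and so give only the
limit inferior in (\ref{eq:linear}). The inequality as stated follows from
Theorem \ref{thm:geom}, because $\epsilon<1$.

\subsection{The Exact MMSE Outage Probability}

We return to the Poisson model. The following formula is due to \cite{Ali}. Linear scaling
does not require it, but it too can be proved without the results of \cite{GSC}.

\begin{theorem}\label{thm:exact}
For $z>0$, let
\begin{equation}
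\psi(z)=\sigma z+\frac{\pi/a}{\sin(\pi/a)}\,Lz^{1/a}.
\end{equation}
Then $\psi(\sinr^{\mmse})$ is distributed as $G_{\Nr}$, so that
$\Pout^{\mmse}(\lambda)=\prob[G_{\Nr}\le\psi(\beta)]$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:exact}.
\end{IEEEproof}
\vspace{2mm}

The derivation computes the density of the whitened channel $\bSig^{-1/2}\bh_0$. It uses the
fact that expectation commutes with the determinant for a Poisson sum of rank-one matrices.
This appears, for finite intensity, in Derezi\'nski, Liang and Mahoney \cite{DLM}, and we
include a proof of the version we need.

\section{Conclusion}
\label{sec:conc}

Both halves of the linear scaling law reduce to the mean inverse gain of zero forcing.
Cancelling a fraction of the $\Nr$ nearest interferers leaves a signal gain of order $\Nr$,
which is enough to support a density of order $\Nr$. Conversely, the $2\Nr$ nearest
interferers alone prevent any linear receiver from supporting a higher order. This gives the
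bounds of \cite{JAW} with slightly better constants, and with no need for the distribution of
the MMSE output.

\appendices

\section{Proof of Theorem \ref{thm:geom}}
\label{app:geom}

Fix $\ell>0$, let $L=\ell\Nr$, and condition on a sequence $(T_i)$ with $T_i/i\to1$. Let
$J=\sum_{i>k}T_i^{-a}|\bv^\dagger\bh_i|^2$ be the sum in (\ref{eq:pzf}). Given
$\bh_0,\ldots,\bh_k$, the variables $|\bv^\dagger\bh_i|^2$, $i>k$, are independent unit-mean
exponentials. Hence $J$ has mean $\sum_{i>k}T_i^{-a}\sim k^{1-a}/(a-1)$ and variance
$\sum_{i>k}T_i^{-2a}=O(k^{1-2a})$. By Chebyshev's inequality, $k^{a-1}J\to1/(a-1)$ in
probability. By Lemma \ref{lem:dist} and the law of large numbers, $S/\Nr\to1-\theta$ in
probability. Therefore, in probability,
\[
\sinr^{\pzf}=\frac{S/\Nr}{\sigma/\Nr+\ell^a\Nr^{a-1}J}\;\longrightarrow\;
\frac{(a-1)(1-\theta)\theta^{a-1}}{\ell^{a}}
=\beta\left(\frac{\pi d^2c(\theta)}{\ell}\right)^a .
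\]
Bounded convergence removes the conditioning. Thus the PZF outage probability tends to $0$ if
$\ell<\pi d^2c(\theta)$ and to $1$ if $\ell>\pi d^2c(\theta)$.

For the MMSE receiver, (\ref{eq:push}), (\ref{eq:one}) and Markov's inequality bound the
conditional success probability by $\min\{1,\beta^{-1}(T_{2\Nr}/L)^a\}$. This tends to
$\min\{1,\beta^{-1}(2/\ell)^a\}$, which is less than $1-\epsilon$ if $\ell>\pi d^2C$. For such
$\ell$, bounded convergence shows that the outage probability exceeds $\epsilon$ for all large
$\Nr$.

Finally, for fixed $(T_i)$ and $(\bh_i)$ both SINRs decrease with $L$, so both outage
probabilities are nondecreasing in $\lambda$. The two claims follow.

\section{Proof of Theorem \ref{thm:exact}}
\label{app:exact}

We use two standard facts about a Poisson process $\Phi$ with $\sigma$-finite intensity measure
$\nu$ \cite{LastPenrose}. First, $\Phi$ is characterized by its Laplace functional
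\[
\E\exp\Big(-\sum_{\by\in\Phi}f(\by)\Big)=\exp\Big(-\int(1-e^{-f})\,d\nu\Big),\qquad f\ge0 .
\]
Second, if $F$ is $\nu^{\otimes r}$-integrable, the expected sum of $F$ over ordered $r$-tuples
of distinct points of $\Phi$ is $\int F\,d\nu^{\otimes r}$.

Put $p=p(t)=(L/t)^a$. The vectors $\sqrt{p(T_i)}\,\bh_i$ form a Poisson process $\Phi$ on
$\mathbb{C}^{\Nr}\setminus\{0\}$, whose intensity is given by
$\int f\,d\nu=\int_0^\infty\E f(\sqrt{p(t)}\,\bh_1)\,dt$, and
$\bSig=\sigma\bI+\sum_{\by\in\Phi}\by\by^\dagger$. Since
$\int_0^\infty(1+x^a)^{-1}dx=(\pi/a)/\sin(\pi/a)$,
\[
\psi(z)=\sigma z+\int_0^\infty\frac{zp}{1+zp}\,dt .
\]
The vector $\bSig^{-1/2}\bh_0$ has squared norm $\sinr^{\mmse}$. Given $\bSig$ it is Gaussian
with covariance $\bSig^{-1}$, so its unconditional density is
\[
q(\bu)=\pi^{-\Nr}\,\E\big[e^{-\bu^\dagger\bSig\bu}\det\bSig\big].
\]

Fix $\bu\ne0$ and let $z=\|\bu\|^2$. The Laplace functional gives
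$\E[e^{-\bu^\dagger\bSig\bu}]=e^{-\psi(z)}$. Let $\E'$ denote expectation under the probability
measure $e^{\psi(z)-\bu^\dagger\bSig\bu}\,d\prob$. Applying the Laplace functional to
$f(\by)+|\bu^\dagger\by|^2$ shows that, under this measure, $\Phi$ is Poisson with intensity
$\nu'(d\by)=e^{-|\bu^\dagger\by|^2}\nu(d\by)$. Let
$\bM=\sigma\bI+\int\by\by^\dagger\,\nu'(d\by)$. In an orthonormal basis beginning with
$\bu/\|\bu\|$, the matrix $\bM$ is diagonal by circular symmetry, and
\[
M_{11}=\sigma+\int_0^\infty\frac{p\,dt}{(1+zp)^2}=\psi'(z),\qquad
M_{jj}=\sigma+\int_0^\infty\frac{p\,dt}{1+zp}=\frac{\psi(z)}{z}\quad(j>1).
\]

We claim that $\E'[\det\bSig]=\det\bM$. Row $j$ of $\bSig$ is
$\sigma\mathbf{e}_j^\dagger+\sum_{\by\in\Phi}y_j\by^\dagger$. Expand the determinant linearly in
each row. A term that uses the same point in two rows vanishes, because those rows are
proportional. What remains is, for each set of $r$ rows taken from $\Phi$, a sum over
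$r$-tuples of distinct points. Taking expectations replaces each such sum by an integral
against $(\nu')^{\otimes r}$, and these integrals are the terms of the same expansion of
$\det\bM$. All sums and integrals converge absolutely: by Hadamard's inequality a term is at
most $\sigma^{\Nr-r}\prod\|\by\|^2$ in modulus, and $\int\|\by\|^2\,\nu'(d\by)\le\tr\bM<\infty$.

It follows that $q(\bu)=\pi^{-\Nr}e^{-\psi(z)}\psi'(z)(\psi(z)/z)^{\Nr-1}$. The ball
$\{\|\bu\|^2\le z\}$ has volume $\pi^{\Nr}z^{\Nr}/\Nr!$, so $\sinr^{\mmse}$ has density
\[
\frac{\psi(z)^{\Nr-1}e^{-\psi(z)}}{(\Nr-1)!}\,\psi'(z).
\]
Since $\psi$ is an increasing bijection of $(0,\infty)$, this proves the theorem.

\begin{thebibliography}{99}

\bibitem{HunAnd08}
A.~M. Hunter, J.~G. Andrews, and S.~Weber, ``Transmission capacity of ad hoc networks with
spatial diversity,'' \emph{IEEE Trans. Wireless Commun.}, vol.~7, 2008; arXiv:cs/0702044.

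\bibitem{Huang}
K.~Huang, J.~G. Andrews, D.~Guo, R.~W. Heath, Jr., and R.~A. Berry, ``Spatial interference
cancellation for multi-antenna mobile ad hoc networks,'' \emph{IEEE Trans. Inf. Theory},
vol.~58, 2012; arXiv:0807.1773.

\bibitem{JAW}
N.~Jindal, J.~G. Andrews, and S.~Weber, ``Multi-antenna communication in ad hoc networks:
Achieving MIMO gains with SIMO transmission,'' \emph{IEEE Trans. Commun.}, vol.~59, 2011;
arXiv:0809.5008.

\bibitem{WebAnd}
S.~Weber and J.~G. Andrews, ``Transmission capacity of wireless networks,'' \emph{Foundations
and Trends in Networking}, vol.~5, no.~2--3, pp.~109--281, 2012.

\bibitem{GSC}
H.~Gao, P.~J. Smith, and M.~V. Clark, ``Theoretical reliability of MMSE linear diversity
combining in Rayleigh-fading additive interference channels,'' \emph{IEEE Trans. Commun.},
vol.~46, 1998.

\bibitem{Ali}
O.~Ben Sik Ali, C.~Cardinal, and F.~Gagnon, ``Performance of optimum combining in a Poisson
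field of interferers and Rayleigh fading channels,'' \emph{IEEE Trans. Wireless Commun.},
vol.~9, 2010; arXiv:1001.1482.

\bibitem{ZhuGov}
J.~Zhu and S.~Govindasamy, ``Performance of multi-antenna MMSE receivers in non-homogeneous
Poisson networks,'' arXiv:1109.2964, 2011.

\bibitem{GovBli07}
S.~Govindasamy, D.~W. Bliss, and D.~H. Staelin, ``Spectral efficiency in single-hop ad-hoc
wireless networks with interference using adaptive antenna arrays,'' \emph{IEEE J. Sel. Areas
Commun.}, vol.~25, 2007.

\bibitem{Gov13}
S.~Govindasamy, ``Asymptotic data rates of receive-diversity systems with MMSE estimation and
spatially correlated interferers,'' arXiv:1302.5002, 2013.

\bibitem{TaoVu}
T.~Tao and V.~Vu, with an appendix by M.~Krishnapur, ``Random matrices: Universality of ESDs
and the circular law,'' \emph{Ann. Probab.}, vol.~38, 2010.

\bibitem{Wendel}
J.~G. Wendel, ``Note on the gamma function,'' \emph{Amer. Math. Monthly}, vol.~55, 1948.

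\bibitem{DLM}
M.~Derezi\'nski, F.~Liang, and M.~W. Mahoney, ``Exact expressions for double descent and
implicit regularization via surrogate random design,'' arXiv:1912.04533, 2019.

\bibitem{LastPenrose}
G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press,
2017.

\end{thebibliography}

\end{document}
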